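# EXACT BERRY–ESSEEN ASYMPTOTICS ON A GAUSSIAN SPACE THROUGH A MARKOV KERNEL

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Nourdin and Peccati [*Ann. Probab.* **37** (2009) 2231–2261] on the exact error in the normal approximation of functionals of Gaussian fields. The argument rests on one identity between measures, which involves an explicit Markov kernel and is checked on smooth, compactly supported test functions. The upper bound then holds because two probabilities differ by at most one, and the limit is identified by integrating $y^2$. No estimates for the Stein equation, no chain rule for nonsmooth functions and no Hermite polynomials are needed. The assumption of absolute continuity disappears, and the convergence turns out to be uniform.

**1. Introduction.** Let $N\sim\mathcal N(0,1)$ have law $\gamma$, density $p$ and distribution function $\Phi$. With a centered, Malliavin differentiable functional $F$ of a Gaussian field we associate
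$$\Gamma_F=\langle DF,-DL^{-1}F\rangle_{\mathfrak H},\qquad d_{\rm Kol}(F,N)=\sup_{z\in\mathbb R}|P(F\le z)-\Phi(z)|$$
(the operators are recalled in Section 2.1). Given a sequence $\{F_n\}$ of such functionals, set
$$\varphi(n)=\sqrt{E[(1-\Gamma_{F_n})^2]},\qquad Y_n=\frac{1-\Gamma_{F_n}}{\varphi(n)}.\tag{1.1}$$

Nourdin and Peccati proved in [8] that $d_{\rm Kol}(F_n,N)\le\varphi(n)$. The main result of their paper [9], Theorem 3.1, gives a condition under which this rate is the true one. If $(F_n,Y_n)$ converges in law to a Gaussian vector with standard marginals and covariance $\rho$, and the $F_n$ have densities, then
$$\frac{P(F_n\le z)-\Phi(z)}{\varphi(n)}\longrightarrow\frac\rho3(z^2-1)p(z)=\frac\rho3\Phi^{(3)}(z),\qquad z\in\mathbb R.\tag{1.2}$$
Our purpose is to simplify the proof of this theorem, including the upper bound with its constant 1.

The proof in [9] inserts the solution $f_z$ of the Stein equation $f'(x)-xf(x)=\mathbf 1_{\{x\le z\}}-\Phi(z)$ into the Malliavin integration by parts formula, and passes to the limit by uniform integrability. This requires three auxiliary results:

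(a) the estimate $\|f_z'\|_\infty\le1$, which is quoted from the literature (see [3], Lemma 2.3);

(b) a chain rule for Lipschitz functions, needed because $f_z'$ has a jump, and responsible for the density assumption;

(c) the value of $E[Nf_z'(N)]$, which is obtained by two integrations by parts against Hermite polynomials ([9], Proposition 2.7).

We keep the integration by parts formula, for test functions in $\mathscr C_c^\infty$ only, and the uniform integrability argument. In place of (a)–(c), we write down probability measures $K(y,\cdot)$, $y\in\mathbb R$, such that
$$P(F\in A)-\gamma(A)=E\big[(1-\Gamma_F)\big(\mathbf 1_A(F)-K(F,A)\big)\big]\tag{1.3}$$
for every Borel set $A$. Both sides are measures in $A$, so they can be compared on smooth functions, and (b) is not needed. The last factor is a difference of two numbers in $[0,1]$, which replaces (a). Finally, (c) reduces to $\int_0^xy^2\,dy=x^3/3$.

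Several earlier works are close to this approach. The integration by parts formula comes from [8]. Reading it as a differential equation for the law of $F$ is the idea behind the density formula of Nourdin and Viens [11]. Total variation bounds based on identities of the same type go back at least to Cacoullos, Papathanasiou and Utev [1]. Relation (1.3) is itself a form of the usual Malliavin–Stein identity, as explained in Remark 2.2; our contribution is its direct derivation and its use in proving (1.2). For recent work on Stein solutions, including kernel representations, see Döbler [4] and Rapin and Swan [13].

A textbook account of exact asymptotics is given in [10], Chapter 9. The result has been extended to vectors by Campese [2], and to densities on a fixed chaos by Ebina, Nourdin and Peccati [5]. Expansions of higher order, on one chaos or on finitely many, are due to Mansanarez, Poly and Swan [7] and Mansanarez [6]. These works all proceed by the Malliavin–Stein method, and none of their results is used below.

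Section 2 recalls the facts we need from Malliavin calculus and establishes (1.3). Section 3 contains the proof of the theorem, followed by a uniform version and the corresponding Edgeworth expansion.

## 2. Preliminaries.

2.1. *Integration by parts on a Gaussian space.* Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$. We write $D$ for the Malliavin derivative, $\mathbb D^{1,2}$ for its domain in $L^2$, $\delta$ for its adjoint and $J_q$ for the projection on the $q$th Wiener chaos. The Ornstein–Uhlenbeck generator and its pseudo-inverse are $L=-\sum_{q\ge1}qJ_q$ and $L^{-1}=-\sum_{q\ge1}q^{-1}J_q$.

Let $F\in\mathbb D^{1,2}$ be centered. We use two textbook facts ([12], Propositions 1.2.3 and 1.4.3). First, if $f\in\mathscr C_c^\infty(\mathbb R)$, then $f(F)\in\mathbb D^{1,2}$ and $Df(F)=f'(F)DF$. Second, $\delta D=-L$ on the domain of $L$, so that $F=\delta(-DL^{-1}F)$. Since $\delta$ is the adjoint of $D$, it follows that
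$$E[Ff(F)]=E\langle Df(F),-DL^{-1}F\rangle_{\mathfrak H}=E[\Gamma_Ff'(F)],\qquad f\in\mathscr C_c^\infty(\mathbb R).\tag{2.1}$$
The variable $\Gamma_F$ is integrable by the Cauchy–Schwarz inequality. Malliavin calculus plays no further role.

2.2. *A Markov kernel.* Denote by $T_y$ the tail beyond $y$, that is, $T_y=(y,\infty)$ if $y\ge0$ and $T_y=(-\infty,y)$ if $y<0$. The even function
$$\theta(y)=\frac{|y|}{p(y)}\gamma(T_y)$$
takes values in $[0,1]$, because $|y|\gamma(T_y)\le\int_{T_y}|x|p(x)\,dx=p(y)$. Hence, for each $y$,
$$K(y,A)=\frac{|y|}{p(y)}\gamma(A\cap T_y)+(1-\theta(y))\gamma(A)\tag{2.2}$$
is a probability measure in $A$. It is the law of a standard Gaussian variable which, with probability $\theta(y)$, is conditioned to fall in $T_y$. For fixed $A$, the map $y\mapsto K(y,A)$ is continuous; at the origin this is due to the factor $|y|$.

LEMMA 2.1. *Relation (1.3) holds for every centered $F\in\mathbb D^{1,2}$ and every Borel set $A\subset\mathbb R$.*

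PROOF. Let $\lambda(A)$ be the left-hand side of (1.3) minus the right-hand side. Then $\lambda$ is a finite signed measure with $\lambda(\mathbb R)=0$.

Fix $g\in\mathscr C_c^\infty(\mathbb R)$, and put $f=g/p$ and $u=g'/p$, so that $u(x)=f'(x)-xf(x)$. Since $u\,d\gamma=g'\,dx$, we have $\int u\,d\gamma=0$ and
$$\int u(x)K(y,dx)=\frac{|y|}{p(y)}\int_{T_y}g'(x)\,dx=-yf(y).$$
Thus $u(y)-\int u(x)K(y,dx)=f'(y)$, and (2.1) gives
$$\int\frac{g'}p\,d\lambda=E[f'(F)-Ff(F)]-E[(1-\Gamma_F)f'(F)]=0.$$
The locally finite measure $\lambda(dx)/p(x)$ therefore has zero distributional derivative, and so is a constant multiple of Lebesgue measure. In other words, $\lambda=c\gamma$, and $c=\lambda(\mathbb R)=0$. $\square$

REMARK 2.2. The last step above is the classical proof of Stein's characterization of $\gamma$, applied to a signed measure. One can also check that $\mathbf 1_A-K(\cdot,A)$ is a version of the derivative of the Stein solution associated with $\mathbf 1_A$. For half-lines and absolutely continuous $F$, Lemma 2.1 thus agrees with [9], Lemma 2.3. The fact that $K$ is a Markov kernel corresponds to the known bound of this derivative by the oscillation of the test function (see [13], Section 1). We shall not use these observations.

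2.3. *An elementary integral.* For every Borel set $A$,
$$E[NK(N,A)]=\int_{\mathbb R}y|y|\,\gamma(A\cap T_y)\,dy=\int_A\Big(\int_0^xy^2\,dy\Big)\gamma(dx)=\int_A\frac{x^3}3\,\gamma(dx).\tag{2.3}$$
Indeed, the second term of (2.2) is even in $y$ and contributes nothing, while in the first term the density $p$ cancels. The middle equality is Fubini's theorem, since $x\in T_y$ means that $y$ lies between $0$ and $x$.

## 3. Main results.

3.1. *The exact asymptotics.* The following statement contains Theorem 3.1 of [9]. There it is also assumed that each $F_n$ has a density, that $E(F_n^2)\to1$ and that $\varphi(n)\to0$; our proof does not use these assumptions.

THEOREM 3.1. *Let $F_n\in\mathbb D^{1,2}$, $n\ge1$, be centered, and define $\varphi(n)$ and $Y_n$ by (1.1). Assume that:*

(i) *$0<\varphi(n)<\infty$ for all sufficiently large $n$;*

(ii) *$(F_n,Y_n)$ converges in law to a centered Gaussian vector $(N_1,N_2)$ with $E(N_1^2)=E(N_2^2)=1$ and $E(N_1N_2)=\rho$.*

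*Then $d_{\rm Kol}(F_n,N)\le\varphi(n)$ for every $n$, and (1.2) holds for every $z\in\mathbb R$. If $\rho\ne0$, there is a constant $c\in(0,1)$ such that, for all sufficiently large $n$,*
$$c<d_{\rm Kol}(F_n,N)/\varphi(n)\le1.\tag{3.1}$$

PROOF. Fix $z$ and set $h_z(y)=\mathbf 1_{\{y\le z\}}-K(y,(-\infty,z])$. This function is bounded by 1 in absolute value and is continuous except at $z$. By Lemma 2.1,
$$P(F_n\le z)-\Phi(z)=E[(1-\Gamma_{F_n})h_z(F_n)],$$
whence $d_{\rm Kol}(F_n,N)\le E|1-\Gamma_{F_n}|\le\varphi(n)$.

Since $P(N_1=z)=0$, the variables $Y_nh_z(F_n)$ converge in law to $N_2h_z(N_1)$. Their second moments are at most 1, so their expectations converge as well. Using $E(N_2\mid N_1)=\rho N_1$ and then (2.3), we obtain
$$\frac{P(F_n\le z)-\Phi(z)}{\varphi(n)}=E[Y_nh_z(F_n)]\longrightarrow\rho E[Nh_z(N)]=\rho\int_{-\infty}^z\Big(x-\frac{x^3}3\Big)p(x)\,dx.$$
This is (1.2), because $(x^2-1)p(x)$ has derivative $(3x-x^3)p(x)$. Taking $z=0$ yields (3.1) for any $c$ with $0<c<|\rho|/(3\sqrt{2\pi})$. $\square$

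3.2. *Uniformity and Edgeworth expansions.* The proof of the theorem is complete. We add a complement, which also contains Proposition 3.3 of [9] without its assumption that the moments of order $2+\varepsilon$ are bounded.

PROPOSITION 3.2. *Under the assumptions of Theorem 3.1, the convergence (1.2) is uniform in $z$, and*
$$\frac{d_{\rm Kol}(F_n,N)}{\varphi(n)}\longrightarrow\frac{|\rho|}{3\sqrt{2\pi}}.\tag{3.2}$$
*If, moreover, $E(F_n^2)\to1$ and $E|F_n|^3<\infty$ for each $n$, then $E(F_n^3)/\varphi(n)\to-2\rho$ and*
$$\sup_{z\in\mathbb R}\Big|P(F_n\le z)-\Phi(z)+\frac16E(F_n^3)\Phi^{(3)}(z)\Big|=o(\varphi(n)).\tag{3.3}$$

PROOF. Put $h_{\pm\infty}=0$ and $\Phi^{(3)}(\pm\infty)=0$. By (2.2), the map $(y,z)\mapsto h_z(y)$ is continuous on $\mathbb R\times[-\infty,\infty]$ outside the diagonal. Suppose that $z_n\to z\in[-\infty,\infty]$ along a subsequence. The previous proof, applied to $(F_n,Y_n,z_n)$, shows that $E[Y_nh_{z_n}(F_n)]\to\frac\rho3\Phi^{(3)}(z)$ along that subsequence. As $[-\infty,\infty]$ is compact and $\Phi^{(3)}$ is continuous on it, the convergence (1.2) is uniform. The critical points of $\Phi^{(3)}$ are $0$ and $\pm\sqrt3$, and $2e^{-3/2}<1$. Hence $\sup|\Phi^{(3)}|=1/\sqrt{2\pi}$, which gives (3.2).

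For the second part, take $n$ as in (i). Apply (2.1) to $f(x)=x^2\chi(x/R)$, where $\chi\in\mathscr C_c^\infty(\mathbb R)$ equals 1 near the origin. We have $|f(x)|\le Cx^2$ and $|f'(x)|\le C|x|$ with $C$ independent of $R$, and both $F_n^3$ and $F_n\Gamma_{F_n}$ are integrable. Letting $R\to\infty$, we get
$$E(F_n^3)=2E(F_n\Gamma_{F_n})=-2\varphi(n)E(F_nY_n).$$
The sequence $\{F_n^2\}$ is uniformly integrable, since it converges in law to $N_1^2$ and its means converge to $E(N_1^2)$. So is $\{F_nY_n\}$, because $E[|F_nY_n|\mathbf 1_B]\le E[F_n^2\mathbf 1_B]^{1/2}$ for every event $B$. Therefore $E(F_nY_n)\to\rho$, and (3.3) follows from the uniform version of (1.2). $\square$

## REFERENCES

[1] Cacoullos, T., Papathanasiou, V. and Utev, S. A. (1994). Variational inequalities with examples and an application to the central limit theorem. *Ann. Probab.* **22** 1607–1618.

[2] Campese, S. (2013). Optimal convergence rates and one-term Edgeworth expansions for multidimensional functionals of Gaussian fields. *ALEA Lat. Am. J. Probab. Math. Stat.* **10** 881–919.

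[3] Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method.* Springer, Heidelberg.

[4] Döbler, C. (2026). A note on the solution to the standard normal Stein equation. Preprint, arXiv:2610.25992.

[5] Ebina, M., Nourdin, I. and Peccati, G. (2025). Optimal local central limit theorems on Wiener chaos. Preprint, arXiv:2511.21496.

[6] Mansanarez, P. (2026). Edgeworth expansion on sums of Wiener chaos. Preprint, arXiv:2611.19528.

[7] Mansanarez, P., Poly, G. and Swan, Y. (2025). Edgeworth expansion on Wiener chaos. Preprint, arXiv:2510.14002.

[8] Nourdin, I. and Peccati, G. (2009). Stein's method on Wiener chaos. *Probab. Theory Related Fields* **145** 75–118.

[9] Nourdin, I. and Peccati, G. (2009). Stein's method and exact Berry–Esseen asymptotics for functionals of Gaussian fields. *Ann. Probab.* **37** 2231–2261.

[10] Nourdin, I. and Peccati, G. (2012). *Normal Approximations with Malliavin Calculus: From Stein's Method to Universality.* Cambridge Univ. Press, Cambridge.

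[11] Nourdin, I. and Viens, F. G. (2009). Density formula and concentration inequalities with Malliavin calculus. *Electron. J. Probab.* **14** 2287–2309.

[12] Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, Berlin.

[13] Rapin, F. and Swan, Y. (2026). Representations of solutions to Stein equations and their derivatives over their support. Preprint, arXiv:2609.17881.
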